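\documentclass[]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{mytheorem}{Theorem}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\LL{{\cal L}}
\def\OO{{\cal O}}
\def\QQ{{\cal Q}}
\def\ML{{\cal ML}}
\def\PML{{\cal PML}}
\def\mcg{{\cal MCG}}
\def\SL{\mathrm{SL}_2}
\def\tr{\mathrm{tr}\,}
\def\re{\mathrm{Re}\,}
\def\diag{\mathrm{diag}}

\begin{document}

\title{Rotation angles of simple closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a quasi-Fuchsian manifold which is not Fuchsian, the rotation angles of the closed geodesics of any given topological type are equidistributed. They are moreover independent of the fractional parts of the lengths. The proof compares the variations of complex length for different markings, and shows that any bias would force a divergent series over the mapping class group to be bounded.
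\end{abstract}

\noindent {\bf Conventions:}
\begin{enumerate}
\item $S$ is a closed oriented surface of genus at least $2$, with an auxiliary hyperbolic metric $X$. We write $|g|$ for word length in $\pi_1=\pi_1(S)$ and $d$ for the dimension of the space $\ML$ of measured laminations.
\item Curves are unoriented and taken up to free homotopy. Lengths are extended additively to multicurves.
\item Quasi-Fuchsian representations are lifted to $\SL(\CC)$.
\item $C,c$ are positive constants which may change from line to line.
\end{enumerate}

\section{Introduction}

Let $\rho:\pi_1\to\SL(\CC)$ be a {\em quasi-Fuchsian} representation. A closed curve $\gamma$ has a {\em complex length}
$$\LL_\rho(\gamma)=\ell_\rho(\gamma)+i\theta_\rho(\gamma)\in\CC/2\pi i\ZZ,$$
defined by $\exp\LL_\rho(\gamma)=u^2$, where $u$ is the larger eigenvalue of $\rho(\gamma)$. Here $\ell_\rho$ is the length of the corresponding geodesic in the quotient 3-manifold, and $\theta_\rho$ is the {\em rotation angle} of parallel transport around it.

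Fix a primitive closed curve, simple or not, and let $\OO$ be its orbit under the mapping class group $\mcg$. For example $\OO$ may be the set of all nonseparating simple closed curves. By work of Mirzakhani \cite{M08,M16}, Erlandsson and Souto \cite{ES}, and Erlandsson, Parlier and Souto \cite{EPS},
$$N(L):=\sharp\{\gamma\in\OO:\ell_\rho(\gamma)\le L\}$$
is asymptotic to a positive multiple of $L^d$.

\begin{center}
{\bf Two questions}
\end{center}

Over the set of {\em all} closed geodesics the rotation angles are known to be equidistributed. See Parry and Pollicott \cite{PP} for closed manifolds, Sarnak and Wakayama \cite{SW} for finite volume, and Margulis, Mohammadi and Oh \cite{MMO} for Zariski dense geometrically finite groups. The last class includes the quasi-Fuchsian groups which are not Fuchsian. These theorems concern exponentially many geodesics and say nothing about a set as sparse as $\OO$.

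\noindent {\bf Question 1:} Are the rotation angles equidistributed along $\OO$?

\noindent {\bf Question 2:} If so, are they independent of the lengths taken modulo a fixed number?

The counting theorems for $\OO$ do not decide this. They apply to continuous homogeneous functions of geodesic currents, and $\theta_\rho$ is not one. Even the power saving of Eskin, Mirzakhani and Mohammadi \cite{EMM}, for simple geodesics on a surface, only resolves lengths at a scale $L^{1-\epsilon}$. We know of no earlier answer to either question. We show that both answers are yes.

\begin{center}
{\bf A divergent series}
\end{center}

For $t\in\RR$ and $m\in\ZZ$ consider the character
$$\chi(\ell+i\theta)=e^{i(t\ell+m\theta)}.$$
Call it {\em admissible} for $\rho$ if $t\ne0$, or if $m\neq0$ and $\rho$ is not Fuchsian. Let $G(\lambda)$ be the limiting average of $\chi(\LL_\rho(\gamma))$ over those $\gamma\in\OO$ with $\gamma/L$ near $\lambda\in\ML$. We want to show that $G=0$, and we consider the formal series
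$$\sum_{\phi\in\mcg}|G(\phi\lambda)|^2 .$$

\noindent {\em Step one:} the action of $\mcg$ on $\ML$ is ergodic, so the series diverges almost everywhere unless $G=0$.

\noindent {\em Step two:} since $\OO$ is invariant, $G\circ\phi$ is the local average over $\OO$ of $\chi\circ\LL_{\rho\phi}$. If these functions are orthogonal on the lattice of all simple multicurves, then Bessel's inequality bounds the series.

\noindent {\em Observation:} the orthogonality does not involve $\OO$. On a lattice it can be read off from the first variation of complex length.

\begin{center}
{\bf Statement of results}
\end{center}

\begin{mytheorem}\label{main}
Let $\rho$ be quasi-Fuchsian and not Fuchsian, and let $h>0$. For all intervals $I\subset\RR/h\ZZ$ and $J\subset\RR/2\pi\ZZ$,
$$\lim_{L\to\infty}\frac{\sharp\{\gamma\in\OO:\ \ell_\rho(\gamma)\le L,\ \ \ell_\rho(\gamma)\bmod h\in I,\ \ \theta_\rho(\gamma)\in J\}}{N(L)}=\frac{|I|}{h}\,\frac{|J|}{2\pi}.$$
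\end{mytheorem}

The Fuchsian case has to be excluded, since there every angle is zero. The orthogonality that we need is the following, where $\ML_\ZZ$ is the set of integral simple multicurves.

\begin{mytheorem}\label{orth}
Let $\chi$ be admissible for the quasi-Fuchsian representations $\rho$ and $\rho'$. Let $f$ be continuous with compact support in $\{\lambda\in\ML:\ell_\rho(\lambda)\ne\ell_{\rho'}(\lambda)\}$. Then
$$\sum_{x\in\ML_\ZZ}f(x/L)\,\chi\big(\LL_\rho(x)-\LL_{\rho'}(x)\big)=o(L^d).$$
\end{mytheorem}

In a train track chart, with weight space $V$ and integer lattice $V_\ZZ$, complex length has a variation $A^\rho_\lambda:V\to\CC$ at almost every $\lambda$ (section 3). Theorem \ref{orth} comes down to:

\begin{mytheorem}\label{var}
Let $\rho,\rho'$ be quasi-Fuchsian and let $\chi$ be admissible for $\rho$. For almost every $\lambda$ in the chart with $\ell_\rho(\lambda)<\ell_{\rho'}(\lambda)$, the characters $\chi\circ A_\lambda^\rho$ and $\chi\circ A_\lambda^{\rho'}$ of $V_\ZZ$ are distinct.
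\end{mytheorem}

To prove this we magnify the exceptional set by mapping classes (section 4) and compute along Dehn twist orbits (section 5). Theorems \ref{orth} and \ref{main} are deduced in sections 6 and 7.

\begin{center}
{\bf Generalizations}
\end{center}

The proof is local in $\ML$. So the curves may be ordered by any positive continuous homogeneous function of currents, such as $\ell_X$, in place of $\ell_\rho$. The statement about lengths alone also holds for Fuchsian $\rho$, with the same proof. We obtain no rate of convergence, and we do not treat surfaces with cusps.

\section{Measured laminations, currents}

We list the results used without proof. Call $\lambda\in\ML$ {\em uniquely ergodic} if $i(\lambda,\nu)=0$ only for multiples $\nu$ of $\lambda$.

\begin{enumerate}
\item[(F1)] The measures $L^{-d}\sum_{x\in\ML_\ZZ}\delta_{x/L}$ converge to the {\em Thurston measure} $\mu$, which is Lebesgue measure in train track charts \cite{PH}. It is invariant and ergodic under $\mcg$ \cite{Ma85}. Almost every lamination is uniquely ergodic \cite{Ma82}.

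\item[(F2)] On the space of geodesic currents, $L^{-d}\sum_{\gamma\in\OO}\delta_{\gamma/L}$ converges weakly to $c_0\mu$ for some $c_0>0$ \cite{M08,M16,ES}.

\item[(F3)] The length $\ell_\rho$ extends to a continuous homogeneous function of currents, comparable to $\ell_X$ \cite{EPS}. By homogeneity its level sets are $\mu$-null.

\item[(F4)] For each $\epsilon>0$, all but $o(L^d)$ of the $\gamma\in\OO$ with $\ell_X(\gamma)\le L$ have all their self-intersection angles less than $\epsilon$. Resolving each crossing in the nearly tangent way gives a simple multicurve $\hat\gamma$. After discarding another such set of curves, the map $\gamma\mapsto\hat\gamma$ is at most $M_0$ to one, with $M_0$ independent of $L$ \cite{ES}. For simple curves $\hat\gamma=\gamma$.

\item[(F5)] Pairs of laminations which together fill $S$ correspond homeomorphically to quadratic differentials \cite{GM}. So $\mcg$ acts properly on
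$$\QQ=\{([\lambda],\eta)\in\PML\times\ML:\ \lambda,\eta\mbox{ fill}\}.$$
For $U\subset\PML$ put $\nu_\eta(U)=\mu\{\lambda:[\lambda]\in U,\ i(\lambda,\eta)\le1\}$, and let ${\bf m}=\int\nu_\eta\,d\mu(\eta)$. This measure is invariant under $\mcg$ and under the Teichm\"uller flow, which rescales $\eta$. On $\QQ/\mcg$ it is finite and the flow is ergodic \cite{Ma82,Ma85,V}.
\end{enumerate}

\section{The variation of complex length}

Conjugate $\rho$ so that $\infty$ is not a limit point, and let $\zeta:\partial\pi_1\to\CC$ be the boundary map, which is H\"older. Define a cocycle $j$ by
$$\rho(g)\binom{\zeta(\xi)}{1}=j(g,\xi)\binom{\zeta(g\xi)}{1}.$$
If $\xi$ is the attracting fixed point of $g$, then $j(g,\xi)$ is the larger eigenvalue of $\rho(g)$.

\noindent {\bf Notation:} Let $\tau$ be a complete trivalent train track \cite{PH}. Let $V$ be the space of real solutions of its switch conditions, $V_\ZZ$ the integral solutions and $V^+$ the positive ones. The open cones $V^+$ are our charts. They cover almost all of $\ML$.

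Lifts of bi-infinite train paths are uniform quasi-geodesics and are determined by their endpoints. By compactness, two of them which stay a bounded distance apart along a segment coincide there, except near its ends.

\noindent {\bf Counting paths:} For an oriented train path $p$ with $s$ branches and $w\in\overline{V^+}$, let $m_p(w)$ be the transverse measure of the leaves of $w$ that follow $p$. We say that $p$ {\em occurs} in $w$ if $m_p(w)>0$. The leaves following $p$ form an interval in a tie, and each switch passed shifts positions in a tie by an integral form of bounded norm. Hence
\begin{equation}\label{width}
m_p=\max\big(0,\ \min_i u_i-\max_k l_k\big),
\end{equation}
where the $u_i,l_k$ are integral linear forms on $V$ of norm at most $Cs$. These intervals are separated by leaves that run into a cusp of $\tau$ within $s$ steps. So at most $Cs$ paths of length $s$ occur in a given $w$ (compare Birman and Series \cite{BS}).

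Call $\lambda\in V^+$ {\em irrational} if no nonzero integral form vanishes on it. Near such a $\lambda$ the function $m_p$ agrees with a linear form $m_{p,\lambda}$ of norm at most $Cs$. This form is zero if $p$ does not occur in $\lambda$.

The next lemma is a version of Bonahon's construction of transverse H\"older distributions \cite{Bo97}; see also \cite{Bo96}. We give the proof because we need its error term.

\begin{lemma}\label{linear}
For irrational $\lambda\in V^+$ there is a linear map $A^\rho_\lambda:V\to\CC$, depending measurably on the ray through $\lambda$, with the following property. Let $x$ be an integral multicurve carried by $\tau$, and suppose that each path of length $s$ occurring in $x$ also occurs in $\lambda$. Then
$$\LL_\rho(x)=A^\rho_\lambda(x)+O(\|x\|e^{-cs})\pmod{2\pi i}.$$
The constants depend only on $\rho$ and $\tau$.
\end{lemma}

\noindent {\em Proof:} Choose a lift of each oriented branch. An infinite path $p$ then has a preferred lift, with endpoint $\xi(p)$. If $\sigma$ is the shift, then $\xi(p)=g\,\xi(\sigma p)$, where $g$ depends only on the first two branches. Put $F(p)=\log j(g,\xi(\sigma p))$, choosing a continuous logarithm on each of finitely many cylinder sets. If two paths share their first $s$ branches, their values of $F$ differ by $O(e^{-cs})$.

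Summing $F$ along a closed path gives a logarithm of the larger eigenvalue. Summing along both orientations therefore gives the complex length. For finite $p$ let $F(p)$ be the value on some infinite extension. Then
$$\LL_\rho(x)=\sum_{|p|=s}F(p)\,m_p(x)+O(\|x\|e^{-cs})\pmod{2\pi i}.$$

Put $A_s=\sum_{|p|=s}F(p)\,m_{p,\lambda}$. Since $m_p$ is the sum of the $m_{p'}$ over the one step extensions $p'$ of $p$, we have $\|A_{s+1}-A_s\|\le Cs^2e^{-cs}$. Let $A^\rho_\lambda=\lim A_s$. It remains to show that
$$n_p:=m_p(x)-m_{p,\lambda}(x)=0\quad\mbox{for }|p|\le s.$$

For $|p|=1$ both terms are the weight of a branch. Proceed by induction, writing $p=aqb$ with $a,b$ branches and $q$ a path or a switch. For fixed $q$,
$$\sum_a n_{aqb}=n_{qb}=0,\qquad \sum_b n_{aqb}=n_{aq}=0,$$
and $n_{aqb}=0$ unless $aqb$ occurs in $\lambda$. There are at most two choices for each of $a$ and $b$. If there are two of each, then one of the four paths does not occur in $\lambda$, because leaves do not cross. In every case the relations force all $n_{aqb}$ to vanish. $\Box$

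\medskip
The following lemma is needed only when the curves of $\OO$ are not simple.

\begin{lemma}\label{resolve}
Let $\gamma\in\OO$ have all its self-intersection angles less than $\epsilon$. As $\epsilon\to0$, uniformly in $\gamma$, we have $\LL_\rho(\hat\gamma)-\LL_\rho(\gamma)\to0$, and the currents $\hat\gamma/\ell_X(\gamma)$ and $\gamma/\ell_X(\gamma)$ approach each other.
\end{lemma}

\noindent {\em Proof:} The crossings cut $\gamma$ into a bounded number of segments. The multicurve $\hat\gamma$ consists of the same segments, joined with exterior angles less than $\epsilon$. Its components are therefore uniformly close, in position and direction, to their geodesic representatives. This gives the second assertion.

Join each crossing to the base point by a path of bounded length. Each oriented segment then defines some $g\in\pi_1$. Both $\exp\LL_\rho(\gamma)$ and $\exp\LL_\rho(\hat\gamma)$ are products, over the oriented segments, of factors $j(g,\xi)$, where $\xi$ is the forward endpoint of the curve seen from the end of the segment. The two values $\xi,\xi'$ belonging to one segment approach each other, and
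$$\frac{j(g,\xi')}{j(g,\xi)}=1+\frac{\zeta(\xi')-\zeta(\xi)}{\zeta(\xi)-\rho(g)^{-1}\infty}.$$
If $o$ is the lifted base point, the ray from $g^{-1}o$ to $\xi$ passes within bounded distance of $o$. So the denominator is bounded away from zero, and the ratio tends to $1$. $\Box$

\section{Magnifying by mapping classes}

\begin{lemma}\label{magnify}
Let $E\subset\PML$ be a compact set of positive measure, consisting of uniquely ergodic laminations in the chart $V^+$. Fix a uniquely ergodic $w_0$. There are numbers $T_n\to\infty$ and automorphisms $\phi_n$ of $\pi_1$, representing mapping classes, such that:
\begin{enumerate}
\item[(a)] $|\phi_n(g)|\le CT_n|g|$ for all $g$. Moreover each $g$ can be written $\phi_n(s_1\cdots s_M)$, where the $s_k$ are generators, $M\le CT_n|g|$, and $|\phi_n(s_1\cdots s_k)|\le C(T_n+|g|)$ for all $k$.
\end{enumerate}
For each simple closed curve $y$ and all large $n$:
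\begin{enumerate}
\item[(b)] $\ell_X(\phi_ny)\ge cT_n\,i(y,w_0)$, with $c$ independent of $y$.
\item[(c)] $[\phi_ny]$ lies within $1/n$ of $E$.
\item[(d)] There is $\lambda_n\in E$ such that each path of length $r_n$ occurring in $\phi_ny$ occurs in $\lambda_n$, where $r_n/T_n\to\infty$.
\end{enumerate}
\end{lemma}

\noindent {\em Proof:} Choose a compact $K\subset\ML$ of positive measure with $E\times K\subset\QQ$. List the simple closed curves $y_1,y_2,\dots$ and fix $n$.

Choose open neighbourhoods $U_k$ of $[y_k]$ for $k\le n$, and put $U=\bigcup U_k$. Choose an open neighbourhood $W$ of $w_0$ of diameter less than $1/n$. Take them so small that $\overline U\times\overline W\subset\QQ$ and that the following holds in the universal cover:

\begin{quote}
$(*)$ for $u\in U_k$ and $w\in W$, an axis of $y_k$ and some leaf of $u$ both cross a family of leaves of $w$ of measure at least $n$.
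\end{quote}

This is possible because $i(y_k,w_0)>0$, and because laminations near $[y_k]$ have leaves near the axis of $y_k$.

\noindent {\em Step one:} we cover part of $E\times K$ by boxes. Put $B_{\phi,T}=\phi U\times T\phi W$. By properness, for each $T$ these sets have multiplicity at most some $M_1$ independent of $T$. By (F5) and the ergodic theorem there is $c_1>0$ such that
\begin{equation}\label{cover}
{\bf m}\Big((E\times K)\cap\bigcup_\phi B_{\phi,T}\Big)\ge c_1
\end{equation}
for arbitrarily large $T$. Let $\Phi_T$ be the set of $\phi$ for which $B_{\phi,T}$ meets $E\times K$.

\noindent {\em Step two:} the boxes are thin. Lift $\overline U$ to a compact set of nonzero laminations. For $\phi\in\Phi_T$ take $u\in U$ and $w\in W$ with $[\phi u]\in E$ and $\eta=T\phi w\in K$. For any $u'\in\overline U$,
$$i(\phi u'/T,\eta)=i(u',w)\asymp1,\qquad i(\phi u'/T,\phi u/T)=O(T^{-2}).$$
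Taking $u'=u$ shows that $(\phi u/T,\eta)$ stays in a compact set of filling pairs. Hence $\phi u'/T$ is bounded for every $u'$. Any limit of it as $T\to\infty$ is nonzero and has zero intersection with a point of $E$, so it is a multiple of that point. Thus, given $\epsilon>0$, for large $T$ and all $\phi\in\Phi_T$ the set $\phi U$ lies in the $\epsilon$-neighbourhood $E_\epsilon$ of $E$.

\noindent {\em Step three:} for large $T$ satisfying (\ref{cover}), some $\phi\in\Phi_T$ has $\phi U_k\cap E\ne\emptyset$ for every $k\le n$. Suppose not, and let $c_2>0$ be a lower bound for $\nu_w(U_k)/\nu_w(U)$ over $w\in W$ and $k\le n$. Then
$$\nu_\eta(\phi U\setminus E)\ge c_2\,\nu_\eta(\phi U)\quad\mbox{for }\phi\in\Phi_T,\ \eta\in T\phi W.$$
Integrating over $\eta\in K\cap T\phi W$ and summing over $\Phi_T$ gives
$$c_1c_2\le M_1\,{\bf m}\big((E_\epsilon\setminus E)\times K\big).$$
This is false for small $\epsilon$, because $E$ is closed.

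\medskip
Let $\phi_n,T_n$ be given by step three, with $T_n\ge n$ and $\epsilon\le1/n$. Let $w_n\in W$ satisfy $\eta_n=T_n\phi_nw_n\in K$. Then (c) holds. So does (b), since $w_n\to w_0$ and
$$C\ell_X(\phi_ny)\ge i(\phi_ny,\eta_n)=T_n\,i(y,w_n).$$

The pairs $(y_1,w_n)$ and $(\phi_ny_1/T_n,\eta_n)$ stay in a fixed compact set of filling pairs. The universal covers of the corresponding flat surfaces are therefore uniformly quasi-isometric to $\pi_1$. The affine map between the two flat surfaces represents $\phi_n$ and is $T_n$-bilipschitz. Lift it so that the base point moves a bounded distance. This fixes the automorphism and gives the first part of (a).

For the second part, take a path of length at most $C|g|$ representing $g$ and pull it back by the affine map. The result has length at most $CT_n|g|$, and we follow it within bounded distance by a word $s_1\cdots s_M$. The images of the prefixes of this word lie within $CT_n$ of the original path.

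For (d) let $y=y_k$, and choose $u\in U_k$ with $\lambda_n=\phi_nu\in E$. By $(*)$, an axis of $\phi_ny$ and a leaf of $\lambda_n$ both cross a family of leaves of $\eta_n$ of measure at least $nT_n$. As $\eta_n\in K$, two leaves of this family are at distance at least $cnT_n$. Both geodesics stay near the common perpendicular of those two leaves. So their train paths share a segment of length at least $cnT_n-C$. The period of the path of $\phi_ny$ is at most $C|y|T_n$. Hence we may take $r_n=(cn-C|y|)T_n$. $\Box$

\section{Dehn twist orbits}

\noindent {\em Proof of theorem \ref{var}:} Suppose the theorem is false. Then there are $r\in(1,2]$ and a set $E$ as in lemma \ref{magnify}, consisting of irrational laminations, on which $\ell_{\rho'}>r\ell_\rho$ and the two characters agree. We shall deduce that $t=0$ and that $\rho$ is Fuchsian, contrary to admissibility.

Take $\phi_n,T_n$ from the lemma. Call a sequence {\em moderate} if it is $O(e^{KT_n})$ for some $K$, and {\em negligible} if it is $O(e^{-KT_n})$ for every $K$. Write $\LL_n=\ell_n+i\theta_n$ for the complex length of $\rho\phi_n$, and $\LL'_n=\ell'_n+i\theta'_n$ for that of $\rho'\phi_n$. By (a), the matrices $\rho\phi_n(g)$ and $\rho'\phi_n(g)$ are moderate. By (c), (d) and lemma \ref{linear}, every simple closed curve $y$ satisfies
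\begin{equation}\label{star}
\chi\big(\LL_n(y)-\LL'_n(y)\big)=1+\mbox{negligible},\qquad \ell'_n(y)\ge r\,\ell_n(y)
\end{equation}
for large $n$.

\noindent {\em Observation:} twisting a curve $y$ many times along a curve that crosses it makes $i(y,w_0)$ arbitrarily large. By (b), we can in this way make $\ell_n(y)/T_n$ and $\ell'_n(y)/T_n$ exceed any given bound for large $n$. We refer to this as making $y$ {\em long}.

\begin{center}
{\bf Calculation 1: one twist}
\end{center}

Let $x$ be a nonseparating simple loop, let $y$ be a simple loop crossing it once, and put $\delta=[x,y]$. The curves $\delta$ and $x^ky$ are simple, and $x^ky$ is nonseparating.

Conjugate $\rho\phi_n(x)$ to $\diag(u,u^{-1})$ with $|u|>1$, and let $a,b$ be the diagonal entries of $\rho\phi_n(y)$. Then
\begin{equation}\label{fan}
\tr x^ky=au^k+bu^{-k},\qquad ab=\frac{u^2+u^{-2}-\tr\delta}{(u-u^{-1})^2}.
\end{equation}
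For Fuchsian groups this is the formula for lengths along a Dehn twist orbit in McShane \cite[section 7]{Mc}; for complex traces compare Bowditch \cite{Bow}.

Fix $K$. Make $\delta$ long by twisting $y$ along a curve disjoint from $x$. If $v$ is the larger eigenvalue of $\rho\phi_n(\delta)$, we get
$$-abu^2/v=(1-u^{-2})^{-2}\big(1+O(e^{-KT_n})\big).$$
The numbers $a,b$ are moderate and $|ab|\ge1$, so their inverses are moderate too. Thus for $k$ large, independently of $n$, the larger eigenvalues of $x^ky$ and $x^{-k}y$ are $au^k$ and $bu^k$, with relative error $O(e^{-KT_n})$. Modulo $2\pi i$, and up to errors $O(e^{-KT_n})$, this gives
\begin{eqnarray}
\LL_n(x^ky)+\LL_n(x^{-k}y)-(2k-2)\LL_n(x)-\LL_n(\delta)&=&-4\log\big(1-e^{-\LL_n(x)}\big),\quad\label{corner}\\
\LL_n(x^{k+1}y)-\LL_n(x^ky)&=&\LL_n(x).\label{step}
\end{eqnarray}
We choose $y$ and $k$ so that the same holds for $\LL'_n$.

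Put $\kappa=t-im\neq0$, so that $\chi(z)=\exp(i\,\re\kappa z)$. By (\ref{star}), $\chi$ takes negligibly different values on the left sides of (\ref{corner}) for the two representations. The right sides tend to zero and $K$ is arbitrary. Hence
$$\re\kappa\log\big(1-e^{-\LL_n(x)}\big)=\re\kappa\log\big(1-e^{-\LL'_n(x)}\big)+\mbox{negligible}.$$
Expanding the logarithms gives $\re\big(\kappa e^{-\LL_n(x)}\big)=O(e^{-r\ell_n(x)})$, that is
\begin{equation}\label{phase}
\cos\big(\theta_n(x)-\arg\kappa\big)=O\big(e^{-(r-1)\ell_n(x)}\big).
\end{equation}

This holds for every nonseparating simple curve. Apply it to $x^ky$ and $x^{k+1}y$, with $k$ so large that the error is $O(e^{-KT_n})$, and use (\ref{step}). Since $K$ is arbitrary,
\begin{equation}\label{real}
\theta_n(x)\in\pi\ZZ+\mbox{negligible}
\end{equation}
for every nonseparating simple $x$. Together (\ref{phase}) and (\ref{real}) give $\cos\arg\kappa=0$, so $t=0$.

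\begin{center}
{\bf Calculation 2: two twists}
\end{center}

Fix a nonprincipal ultrafilter, and from now on require estimates only along it. The moderate sequences modulo the negligible ones form a field $\FF=\FF_\RR(i)$, where $\FF_\RR$ is Robinson's field \cite{LR}. The $\rho\phi_n$ define a representation $\pi_1\to\SL(\FF)$, and we use the same letter for a loop and its matrix. This representation has two useful properties.
\begin{enumerate}
\item Let $u$ be the larger eigenvalue of a nonseparating simple loop. By (\ref{real}) we have $u^2\in\FF_\RR$, so the trace is real or imaginary. By (b), $|u|$ is infinitely large.
\item Elements which do not commute in $\pi_1$ have no common eigenvector. Indeed $|\tr\rho(g)-2|$ is bounded away from zero for $g\ne1$, so the trace of their commutator is not $2$.
\end{enumerate}

\noindent {\bf Claim:} after a conjugation, every element of $\pi_1$ is a scalar multiple of a matrix over $\FF_\RR$.

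Take an embedded essential pair of pants $P$ with connected complement, containing the base point. Join the base point to the three boundary curves by tails. This gives loops with $\alpha_1\alpha_2\alpha_3=1$, all nonseparating.

Call a loop $\beta$ a {\em bridge} if it leaves $P$ along one tail, follows a simple arc outside $P$, and returns along a different tail. The complement of $P$ can be cut into discs by arcs which join distinct boundary components. So the bridges and the $\alpha_i$ generate $\pi_1$.

Let $\beta$ be a bridge from $\alpha_1$ to $\alpha_2$, and write
$$\alpha_1=\diag(u_1,u_2),\qquad \alpha_2=Q\,\diag(v_1,v_2)\,Q^{-1},\qquad\det Q=1.$$
By the second property, $Q$ and $\beta Q$ have no zero entries. The loops $\alpha_1^{2k}\beta\alpha_2^{2l}$ are Dehn twists of $\beta$, so they are simple and nonseparating. Their traces are
$$\sum_{i,j}C_{ij}\,u_i^{2k}v_j^{2l},\qquad C_{ij}=(\beta Q)_{ij}(Q^{-1})_{ji}.$$
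The real and imaginary parts are Laurent polynomials in $(u_1^{2k},v_1^{2l})$. By the first property their product vanishes on an infinite grid, so one of them is the zero polynomial. Therefore
\begin{equation}\label{coeff}
\mbox{the four numbers $C_{ij}$ are all real or all imaginary.}
\end{equation}

Put $R(M)=M_{11}M_{22}/M_{12}M_{21}$. By (\ref{coeff}), $R(\beta Q)R(Q)=R(C)$ is real. We show that $R(Q)$ itself is real, for a suitable $P$. If $\det M=1$ then $R(M)=1+1/(M_{12}M_{21})$, and
$$\tr\big(\alpha_1M\diag(v_1,v_2)M^{-1}\big)=u_1v_1+u_2v_2+M_{12}M_{21}(u_1-u_2)(v_1-v_2).$$
For $M=Q$ the left side is $\tr\alpha_3$. For $M=\beta Q$ it is the trace of the simple curve $z=\alpha_1\beta\alpha_2\beta^{-1}$, the band sum of $\alpha_1$ and $\alpha_2$ along the outer arc of $\beta$.

In genus at least $3$ we can make $z$ long by twisting $\beta$ outside $P$. So for each $K$ some bridge has $R(\beta Q)=1+O(e^{-KT_n})$. The imaginary part of $R(Q)$ is then negligible.

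In genus $2$ the curve $z$ is freely homotopic to $\alpha_3^{\pm1}$. Thus $R(\beta Q)=R(Q)$, and $R(Q)^2$ is real. Here we choose $P$ with $\alpha_3$ long, keeping $\alpha_1$ and $\alpha_2$ fixed as curves. Then $R(Q)-1$ is infinitesimal, so $R(Q)$ is not imaginary, and it is again real.

Rescale the rows and columns of $Q$ so that three of its entries equal $1$. Rescaling rows is a diagonal conjugation, and neither operation changes the $C_{ij}$. The fourth entry is real because $R(Q)$ is. Now $\alpha_1$ and $\alpha_2$, and hence $\alpha_3$, are multiples of real matrices. By (\ref{coeff}) so is every bridge from $\alpha_1$ to $\alpha_2$.

The eigenvalues of each $\alpha_i$ have distinct moduli, so its eigenvectors are real. Thus for the other two pairs of boundary curves we can reach the same normal form by a real conjugation and with a real $Q$. Then (\ref{coeff}) applies to their bridges too. This proves the claim.

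\begin{center}
{\bf Calculation 3: undoing the magnification}
\end{center}

Let $\SL$ act on Hermitian matrices by $g\cdot H=gHg^*$. By the claim, $\pi_1$ preserves a nonzero Hermitian matrix over $\FF$ up to sign. Represent it by Hermitian matrices $H_n$. Their norms have moderate inverses, so we may assume $\|H_n\|=1$. For each generator $s$,
$$\rho\phi_n(s)\cdot H_n=\pm H_n+\mbox{negligible}.$$

Fix $g\in\pi_1$ and write $g=\phi_n(s_1\cdots s_M)$ as in (a). For a suitable sign, $\rho(g)\cdot H_n\mp H_n$ telescopes into $M=O(T_n)$ terms
$$\pm\,\rho\phi_n(s_1\cdots s_{k-1})\cdot\big(\rho\phi_n(s_k)\cdot H_n\mp H_n\big).$$
By (a) the prefixes have norm $O(e^{CT_n})$, so the sum is negligible.

The limit of $H_n$ along the ultrafilter is therefore a nonzero Hermitian matrix preserved up to sign by $\rho(\pi_1)$. This group fixes no point of hyperbolic space or of its boundary, so the matrix is indefinite. Its null vectors form an invariant round circle, which must be the limit set. Hence $\rho$ is Fuchsian. $\Box$

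\section{Sums over the lattice}

\noindent {\em Proof of theorem \ref{orth}:} The complement of the charts is closed and null, so we may assume that $f$ is supported in one chart. Identify $V_\ZZ$ with $\ZZ^d$, and put $e(x)=\chi(\LL_\rho(x)-\LL_{\rho'}(x))$.

Fix an integer $R$, and let $e_{L,R}(\lambda)$ be the average of $e$ over the lattice points of the cube $L\lambda+[0,R)^d$. Since $f$ is uniformly continuous,
\begin{equation}\label{boxes}
L^{-d}\sum_x f(x/L)\,e(x)=\int f\,e_{L,R}\,d\mu+o(1).
\end{equation}

By the Borel--Cantelli lemma, almost every $\lambda$ satisfies $|q(\lambda)|\ge c(\lambda)\|q\|^{-d-1}$ for all nonzero integral forms $q$. Take such a $\lambda$ and put $s=\lceil\log^2L\rceil$. For large $L$, each integral form of norm at most $Cs$ has the same sign throughout the cube as it has at $\lambda$. By (\ref{width}), each path of length $s$ occurring in a lattice point $x$ of the cube occurs in $\lambda$. Lemma \ref{linear} now gives
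$$e(x)=\chi\big(A_\lambda^\rho(x)-A_\lambda^{\rho'}(x)\big)+O(Le^{-c\log^2L}).$$

By theorem \ref{var}, applied with $\rho,\rho'$ in either order, the main term is a nontrivial character of $\ZZ^d$ for almost every $\lambda$ in the support of $f$. Summing a geometric series gives
$$\limsup_{L\to\infty}|e_{L,R}(\lambda)|\le\min\big(1,C(\lambda)/R\big).$$
Let $L\to\infty$ and then $R\to\infty$ in (\ref{boxes}), using dominated convergence. $\Box$

\section{The series over the mapping class group}

\noindent {\em Proof of theorem \ref{main}:} Let $\chi$ be admissible for $\rho$, and so for each $\rho\phi$. We show that the measures
$$\omega_L=L^{-d}\sum_{\gamma\in\OO}\chi(\LL_\rho(\gamma))\,\delta_{\gamma/L}$$
tend weakly to zero. By (F2), any sequence $L\to\infty$ has a subsequence along which $\omega_L\to G\mu$, with $G$ bounded and measurable. Since $\OO$ and $\mu$ are invariant, replacing $\rho$ by $\rho\phi$ replaces $G$ by $G\circ\phi$.

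\noindent {\bf The upper bound:} Let $\phi_1,\dots,\phi_k\in\mcg$, and let $\Omega$ be the open set of currents on which the functions $\ell_{\rho\phi_i}$ take distinct values. Let $f\ge0$ be continuous with compact support in $\Omega$. For $z\in\CC^k$ put $\Psi=\sum_i z_i\,\chi\circ\LL_{\rho\phi_i}$. By (F4) and lemma \ref{resolve},
$$\sum_{\gamma\in\OO}f(\gamma/L)|\Psi(\gamma)|^2\le M_0\sum_{x\in\ML_\ZZ}f(x/L)|\Psi(x)|^2+o(L^d).$$
By theorem \ref{orth} and (F1), the right side is $M_0\|z\|^2L^d\int f\,d\mu+o(L^d)$. The Cauchy--Schwarz inequality and (F2) then give
$$\Big|\int f\sum_i z_i\,(G\circ\phi_i)\,d\mu\Big|^2\le c_0M_0\|z\|^2\Big(\int f\,d\mu\Big)^2.$$
Let $f$ vary, and let $z$ run through a countable dense set. We obtain
\begin{equation}\label{bessel}
\sum_{i=1}^k|G(\phi_i\lambda)|^2\le c_0M_0\quad\mbox{for almost every }\lambda\in\Omega.
\end{equation}

\noindent {\bf The divergence:} Suppose that $|G|\ge\epsilon>0$ on a set of positive measure. The level sets of $\ell_\rho$ are null. So for any $k$ this set contains subsets $E_1,\dots,E_k$ of positive measure on which $\ell_\rho$ takes values in disjoint intervals. By ergodicity we can choose $\phi_1,\dots,\phi_k$ successively so that $\bigcap_i\phi_i^{-1}E_i$ has positive measure. This intersection lies in $\Omega$, so (\ref{bessel}) gives $k\epsilon^2\le c_0M_0$. That is false for large $k$. Hence $G=0$, and $\omega_L\to0$.

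\noindent {\bf Conclusion:} By (F3) the set $\{\ell_\rho\le1\}$ is compact with $\mu$-null boundary. Therefore
$$\sum_{\gamma\in\OO,\ \ell_\rho(\gamma)\le L}\chi(\LL_\rho(\gamma))=o(L^d)=o(N(L)).$$
When $\rho$ is not Fuchsian, every nontrivial character of $\RR/h\ZZ\times\RR/2\pi\ZZ$ is admissible. The theorem follows from Weyl's criterion. $\Box$

\begin{thebibliography}{99}

\bibitem{BS} J. Birman and C. Series, Geodesics with bounded intersection number on surfaces are sparsely distributed, {\em Topology} 24 (1985).

\bibitem{Bo96} F. Bonahon, Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form, {\em Ann. Fac. Sci. Toulouse} 5 (1996).

\bibitem{Bo97} F. Bonahon, Geodesic laminations with transverse H\"older distributions, {\em Ann. Sci. \'Ecole Norm. Sup.} 30 (1997).

\bibitem{Bow} B. Bowditch, Markoff triples and quasifuchsian groups, {\em Proc. London Math. Soc.} 77 (1998).

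\bibitem{EPS} V. Erlandsson, H. Parlier and J. Souto, Counting curves, and the stable length of currents, {\em J. Eur. Math. Soc.} 22 (2020).

\bibitem{ES} V. Erlandsson and J. Souto, Counting curves in hyperbolic surfaces, {\em Geom. Funct. Anal.} 26 (2016).

\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, Effective counting of simple closed geodesics on hyperbolic surfaces, {\em J. Eur. Math. Soc.} 24 (2022).

\bibitem{GM} F. Gardiner and H. Masur, Extremal length geometry of Teichm\"uller space, {\em Complex Variables} 16 (1991).

\bibitem{LR} A. Lightstone and A. Robinson, {\em Nonarchimedean fields and asymptotic expansions}, North-Holland, 1975.

\bibitem{MMO} G. Margulis, A. Mohammadi and H. Oh, Closed geodesics and holonomies for Kleinian manifolds, {\em Geom. Funct. Anal.} 24 (2014).

\bibitem{Ma82} H. Masur, Interval exchange transformations and measured foliations, {\em Ann. of Math.} 115 (1982).

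\bibitem{Ma85} H. Masur, Ergodic actions of the mapping class group, {\em Proc. Amer. Math. Soc.} 94 (1985).

\bibitem{Mc} G. McShane, Length series on Teichmuller space, arXiv:math/0403041.

\bibitem{M08} M. Mirzakhani, Growth of the number of simple closed geodesics on hyperbolic surfaces, {\em Ann. of Math.} 168 (2008).

\bibitem{M16} M. Mirzakhani, Counting mapping class group orbits on hyperbolic surfaces, arXiv:1601.03342.

\bibitem{PP} W. Parry and M. Pollicott, The Chebotarov theorem for Galois coverings of Axiom A flows, {\em Ergodic Theory Dynam. Systems} 6 (1986).

\bibitem{PH} R. Penner with J. Harer, {\em Combinatorics of train tracks}, Annals of Mathematics Studies 125, Princeton, 1992.

\bibitem{SW} P. Sarnak and M. Wakayama, Equidistribution of holonomy about closed geodesics, {\em Duke Math. J.} 100 (1999).

\bibitem{V} W. Veech, The Teichm\"uller geodesic flow, {\em Ann. of Math.} 124 (1986).

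\end{thebibliography}

\end{document}
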